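\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathrsfs,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Px}{\mathscr{P}_{\mathbb{T}^{2}}^{\times}}
\newcommand{\bb}{\mathbin{{\boxtimes}{\boxtimes}}}

\begin{document}

\title{a short proof of the multiplicative bi-free limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the criterion of Huang and Wang for the weak
convergence of multiplicative bi-free convolutions of an infinitesimal array on
the torus, including their formula for the limit and their characterization of
infinite divisibility. The bi-free partial $S$-transform is written as a linear
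fractional function of a covariance and is then studied one Taylor coefficient at
a time. Only the construction of the convolution is taken from the literature.
\end{abstract}
\maketitle

\section{introduction}

The aim of this paper is to simplify the limit theory of Voiculescu's
multiplicative bi-free convolution $\bb$ on the torus $\T^{2}$. This theory
concerns the measures
\begin{equation}\label{eq:row}
\mu_{n}=\delta_{\lambda_{n}}\bb\mu_{n1}\bb\cdots\bb\mu_{nk_{n}},
\end{equation}
where $\lambda_{n}\in\T^{2}$ and the probability measures $\mu_{nk}$ form an
\emph{infinitesimal} array:
\[
\lim_{n\to\infty}\max_{1\le k\le k_{n}}
\mu_{nk}(\{(s,t):|s-1|+|t-1|\ge\varepsilon\})=0,\qquad\varepsilon>0.
\]
Huang and Wang \cite[Theorem 3.4]{HW} determined when $\mu_{n}$ tends to a law
under which $s$, $t$ and $st$ have nonzero means, and they computed the limit.
They deduced that the limits are exactly the infinitely divisible laws of this
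class \cite[Theorem 4.2]{HW}. These results are Theorems \ref{thm:main} and
\ref{thm:id} below.

Their proof studies a variant $\Sigma_{\mu}$ of the partial $S$-transform on a
domain with four components. Voiculescu's theorem \cite{V3} shows that
$\Sigma_{\mu}$ is multiplicative on one of them, and an opposite convolution with
its own transform is introduced to reach the mixed components. The argument goes
on to a continuity theorem, uniform estimates on common domains, and a study of
Poisson integrals on the bidisk. It also relies on the one-variable theory of
\cite{BB,BV,BW}. Skoufranis \cite{S1,S2} proved the two multiplicative identities
by combinatorial means. Hasebe and Huang \cite{HH} developed the subject further,
quoting the limit theorem from \cite{HW}. We know of no other proof of that
theorem.

We keep the general plan of \cite{HW}, which is to center, linearize, and prove
uniqueness of limit points, and we shorten it in three places. First, we write
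\[
\Sigma_{\mu}=\frac{1+C_{\mu}}{1+zwC_{\mu}},
\]
where $C_{\mu}$ is the covariance of two centered resolvents. A single geometric
series then gives multiplicativity on all four components, and for the marginals
as well (Proposition \ref{prop:mult}). Second, we pass to the limit only in Taylor
coefficients. Each of these is a smooth function of finitely many moments, so
continuity is automatic, linearization is Taylor's formula (Lemma \ref{lem:lin}),
and common domains are never needed. Third, the uniqueness of the limit parameters
comes from a telescoping sum of moments (Lemma \ref{lem:unique}). The one-variable
limit theorem is obtained as a special case.

Several ideas are borrowed. The geometric series is a vector form of Haagerup's
resolvent factorization \cite{H}, which also underlies the computations in
\cite{V3,HW}; see Lehner \cite{L} for similar sums over alternating words. A
quotient formula like the one above, in terms of cumulants, is given for the
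opposite transform in \cite{S2}. The centering estimate and the identity
\eqref{eq:split} come from Bercovici and Wang \cite[Section 4]{BW}. Coefficients
of logarithmic $S$-transforms were used for infinitely divisible laws on the
circle by C\'ebron \cite{C}. All of these ingredients are proved here in the form
we need.

Section 2 treats the transforms, Section 3 the limit theorem, and Section 4
infinite divisibility.

\section{preliminaries}

\subsection{Bi-free convolution}

Let $\pi_{1},\pi_{2}$ be the coordinate maps of $\T^{2}$. A finite signed measure
$\mu$ on $\T^{2}$ has marginals $\mu^{(j)}=\mu\circ\pi_{j}^{-1}$ and is determined
by its moments
\[
m_{p,q}(\mu)=\int s^{p}t^{q}\,d\mu(s,t),\qquad p,q\in\mathbb{Z}.
\]
We write $\Px$ for the set of probability measures with
$m_{1,0}m_{0,1}m_{1,1}\neq0$, and $\Rightarrow$ for weak convergence.

Here is the construction of the convolution from \cite{V1}. For probability
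measures $\mu_{1},\mu_{2}$ on $\T^{2}$, let $\mathcal{H}_{i}^{\circ}$ be the space
of functions of mean zero in $L^{2}(\mu_{i})$. Set
\[
\mathcal{H}=\mathbb{C}\xi\oplus\bigoplus_{I}
\mathcal{H}_{i_{1}}^{\circ}\otimes\cdots\otimes\mathcal{H}_{i_{l}}^{\circ},
\]
where $\xi$ is a unit vector and $I=i_{1}\cdots i_{l}$ runs over the nonempty
alternating words in the letters $1,2$. Treating both $\xi$ and the constant
function $1$ as empty tensors, we have
$\mathcal{H}=L^{2}(\mu_{i})\otimes\mathcal{L}_{i}$, where $\mathcal{L}_{i}$ is the
sum of $\mathbb{C}\xi$ and the summands whose word does not begin with $i$. Let
$u_{i}$ be multiplication by $s$ on the factor $L^{2}(\mu_{i})$. Splitting
$L^{2}(\mu_{i})$ off on the right instead, let $v_{i}$ be multiplication by $t$ on
that factor. Every $u_{i}$ commutes with every $v_{j}$, and $\mu_{1}\bb\mu_{2}$ is
the joint spectral distribution of the unitaries $u=u_{1}u_{2}$ and $v=v_{1}v_{2}$
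in the vector $\xi$. This operation is associative.

Convolution with $\delta_{\lambda}$ is rotation by $\lambda$. Also, from
$\langle u\xi,\xi\rangle=\langle u_{2}\xi,u_{1}^{*}\xi\rangle$ and
$\mathcal{H}_{1}^{\circ}\perp\mathcal{H}_{2}^{\circ}$, and likewise for $v$, we
get
\begin{equation}\label{eq:means}
m_{1,0}(\mu_{1}\bb\mu_{2})=m_{1,0}(\mu_{1})m_{1,0}(\mu_{2}),\quad
m_{0,1}(\mu_{1}\bb\mu_{2})=m_{0,1}(\mu_{1})m_{0,1}(\mu_{2}).
\end{equation}

\subsection{The $\eta$-transform and centered resolvents}

Our functions of one variable are considered near $0$ and $\infty$. Functions of
two variables are considered near the four points of $\{0,\infty\}^{2}$, which we
call the \emph{corners}. Their \emph{coefficients} are the Taylor coefficients at
these points, with $1/z$ or $1/w$ as the variable at infinity.

For a probability measure $\nu$ on $\T$ with mean $m\neq0$, put
\[
\psi_{\nu}(z)=\int\frac{zx}{1-zx}\,d\nu(x),\qquad
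\eta_{\nu}=\frac{\psi_{\nu}}{1+\psi_{\nu}}.
\]
Since $\eta_{\nu}(z)=mz+O(z^{2})$ and
$\eta_{\nu}(1/\bar z)=1/\overline{\eta_{\nu}(z)}$, the map $\eta_{\nu}$ is
invertible near $0$ and near $\infty$. The function $\eta_{\nu}^{-1}(z)/z$ is
holomorphic at both points, with values $1/m$ and $\overline{m}$. By inversion of
power series, each of its coefficients is a polynomial in $1/m$, $1/\overline{m}$
and finitely many moments of $\nu$.

Let $\mu$ be a probability measure on $\T^{2}$ with $m_{1,0}m_{0,1}\neq0$, and
write
\[
\alpha=\eta_{\mu^{(1)}}^{-1}(z)=zA_{\mu}(z),\qquad
\beta=\eta_{\mu^{(2)}}^{-1}(w)=wB_{\mu}(w).
\]
Using the kernel
\begin{equation}\label{eq:kernel}
K_{z}(x)=\frac{1-x}{1-zx}=
\begin{cases}
\phantom{-}\sum_{p\ge0}(1-x)x^{p}z^{p}, & z\text{ near }0,\\
-\sum_{p<0}(1-x)x^{p}z^{p}, & z\text{ near }\infty,
\end{cases}
\end{equation}
we define
\[
X_{z}(s)=K_{z}(A_{\mu}(z)s),\quad Y_{w}(t)=K_{w}(B_{\mu}(w)t),\quad
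C_{\mu}(z,w)=\int X_{z}Y_{w}\,d\mu.
\]
Both $X_{z}$ and $zX_{z}$ are holomorphic at $z=0$ and $z=\infty$, with values in
$C(\T)$. They satisfy
\begin{equation}\label{eq:X}
1-zX_{z}=\frac{1-z}{1-\alpha s},\qquad
A_{\mu}(z)\,s\,(1-zX_{z})=1-X_{z},\qquad\int X_{z}\,d\mu=0.
\end{equation}
The first two identities are algebraic. The third follows from the first, because
$\eta_{\mu^{(1)}}(\alpha)=z$ is equivalent to
$\int(1-\alpha s)^{-1}d\mu=(1-z)^{-1}$. The same statements hold for $Y_{w}$.

\subsection{The bi-free partial $\Sigma$-transform}

For $\mu\in\Px$, the transform of \cite{HW} is
$\Sigma_{\mu}(z,w)=\psi_{\mu}(\alpha,\beta)/[zwH_{\mu}(\alpha,\beta)]$, where
\[
\psi_{\mu}(\alpha,\beta)=\int\frac{\alpha s\,\beta t\,d\mu}{(1-\alpha s)(1-\beta t)},
\qquad
H_{\mu}(\alpha,\beta)=\int\frac{d\mu}{(1-\alpha s)(1-\beta t)}.
\]
It is Voiculescu's partial $S$-transform evaluated at $(z/(1-z),w/(1-w))$.
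Multiply the numerator and the denominator by $(1-z)(1-w)/(zw)$. By \eqref{eq:X},
\begin{equation}\label{eq:Sigma}
\Sigma_{\mu}=\frac{\int(1-X_{z})(1-Y_{w})\,d\mu}{\int(1-zX_{z})(1-wY_{w})\,d\mu}
=\frac{1+C_{\mu}}{1+zwC_{\mu}}.
\end{equation}
The pair $(1-X_{z},1-zX_{z})$ equals $(s/m_{1,0},1)$ at $z=0$ and
$(1,\overline{s/m_{1,0}})$ at $z=\infty$. Thus the numerator in \eqref{eq:Sigma}
is $m_{1,1}/(m_{1,0}m_{0,1})$ at $(0,0)$, the denominator is the conjugate of this
number at $(\infty,\infty)$, and all other corner values of both are $1$. So
$\Sigma_{\mu}$ is holomorphic at every corner, and
\begin{equation}\label{eq:zero}
A_{\mu}(0)=\frac{1}{m_{1,0}},\qquad B_{\mu}(0)=\frac{1}{m_{0,1}},\qquad
\Sigma_{\mu}(0,0)=\frac{m_{1,1}}{m_{1,0}m_{0,1}}.
\end{equation}
We call $A_{\mu},B_{\mu},\Sigma_{\mu}$ the \emph{transforms} of $\mu$. Those of
$\delta_{\lambda}$ are the constants $\overline{\pi_{1}(\lambda)}$,
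$\overline{\pi_{2}(\lambda)}$ and $1$.

\begin{prop}\label{prop:basic}
A measure in $\Px$ is determined by its transforms, and every coefficient of the
transforms is weakly continuous on $\Px$.
\end{prop}

\begin{proof}
Solving \eqref{eq:Sigma} for $C_{\mu}$ where $zw\neq1$, we recover
$H_{\mu}(\alpha,\beta)=(1+zwC_{\mu})/[(1-z)(1-w)]$. As $A_{\mu}$ and $B_{\mu}$
give the changes of variable $z\mapsto\alpha$ and $w\mapsto\beta$, we know
$H_{\mu}$ near each corner. Up to sign, its four expansions list all the moments
of $\mu$. For the second claim, \eqref{eq:kernel} and \eqref{eq:Sigma} show that
each coefficient is a polynomial in finitely many moments and in the reciprocals
of $m_{1,0},m_{0,1},m_{1,1}$ and of their conjugates.
\end{proof}

The next statement combines theorems from \cite{V0}, \cite{V3} and \cite{HW}. One
computation proves all of it.

\begin{prop}\label{prop:mult}
If $\mu_{1},\mu_{2}\in\Px$, then $\mu=\mu_{1}\bb\mu_{2}$ lies in $\Px$ and
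\[
A_{\mu}=A_{\mu_{1}}A_{\mu_{2}},\qquad B_{\mu}=B_{\mu_{1}}B_{\mu_{2}},\qquad
\Sigma_{\mu}=\Sigma_{\mu_{1}}\Sigma_{\mu_{2}}
\]
near every corner. In particular, $\bb$ is commutative on $\Px$.
\end{prop}

\begin{proof}
By \eqref{eq:means}, $A_{\mu}$, $B_{\mu}$ and $C_{\mu}$ are defined. Take $(z,w)$
near a corner, with $z,w\neq0,\infty$, and let $A_{i},B_{i},X_{i},Y_{i},C_{i}$ be
the objects attached to $\mu_{i}$ at this point. Let $e(I)$ count the occurrences
of $21$ in the alternating word $I=i_{1}\cdots i_{l}$, and set
\[
x=\sum_{I}(-1)^{l-1}z^{e(I)}X_{i_{1}}\otimes\cdots\otimes X_{i_{l}},\qquad
y=\sum_{I}(-1)^{l-1}\bar w^{e(I)}\bar Y_{i_{1}}\otimes\cdots\otimes\bar Y_{i_{l}}.
\]
These series converge in $\mathcal{H}\ominus\mathbb{C}\xi$. Indeed, $X_{i}$ and
$zX_{i}$ stay bounded, so $|z|\,\|X_{1}\|\,\|X_{2}\|\to0$ as $z\to0$ or
$z\to\infty$, and similarly for $y$.

Write $x=P_{1}+P_{2}$ according to the first letter of $I$. Then
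$P_{1}=X_{1}\otimes(\xi-P_{2})$ and $P_{2}=X_{2}\otimes(\xi-zP_{1})$. The middle
identity of \eqref{eq:X} gives
\begin{align*}
A_{2}u_{2}(\xi-zx)&=A_{2}u_{2}\bigl[(1-zX_{2})\otimes(\xi-zP_{1})\bigr]
 =\xi-zP_{1}-P_{2},\\
A_{1}u_{1}(\xi-zP_{1}-P_{2})&=A_{1}u_{1}\bigl[(1-zX_{1})\otimes(\xi-P_{2})\bigr]
 =\xi-x.
\end{align*}
Hence $A_{1}A_{2}u(\xi-zx)=\xi-x$. With $\alpha'=zA_{1}A_{2}$, this reads
\[
\xi-zx=(1-z)(1-\alpha'u)^{-1}\xi.
\]
Pairing with $\xi$ shows that $\eta_{\mu^{(1)}}(\alpha')=z$. Since $\alpha'$ tends
to $0$ or $\infty$ together with $z$, we conclude that $A_{\mu}=A_{1}A_{2}$ and
that $x=X_{z}(u)\xi$, where $X_{z}$ is attached to $\mu$.

Next write $y=Q_{1}+Q_{2}$ according to the last letter, so that
$Q_{1}=(\xi-\bar wQ_{2})\otimes\bar Y_{1}$ and
$Q_{2}=(\xi-Q_{1})\otimes\bar Y_{2}$. In the same way,
\[
\bar B_{1}v_{1}^{*}(\xi-\bar wy)=\xi-Q_{1}-\bar wQ_{2},\qquad
\bar B_{2}v_{2}^{*}(\xi-Q_{1}-\bar wQ_{2})=\xi-y.
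\]
As $v^{*}=v_{2}^{*}v_{1}^{*}$, we obtain $B_{\mu}=B_{1}B_{2}$ and
$y=Y_{w}(v)^{*}\xi$. Therefore
\[
C_{\mu}=\langle x,y\rangle=\sum_{I}(zw)^{e(I)}C_{i_{1}}\cdots C_{i_{l}}
=\frac{C_{1}+C_{2}+C_{1}C_{2}+zwC_{1}C_{2}}{1-zwC_{1}C_{2}}.
\]
The four terms come from the words $1(21)^{j}$, $(21)^{j}2$, $1(21)^{j}2$ and
$(21)^{j+1}$ with $j\ge0$. It follows that
\[
1+C_{\mu}=\frac{(1+C_{1})(1+C_{2})}{1-zwC_{1}C_{2}},\qquad
1+zwC_{\mu}=\frac{(1+zwC_{1})(1+zwC_{2})}{1-zwC_{1}C_{2}}.
\]
The first formula at $(0,0)$ shows that $m_{1,1}(\mu)\neq0$, and the quotient of
the two is $\Sigma_{\mu}=\Sigma_{\mu_{1}}\Sigma_{\mu_{2}}$. Commutativity follows
from Proposition \ref{prop:basic}.
\end{proof}

\section{limit theorems}

For a probability measure $\nu$ on $\T^{2}$, put
\[
r(\nu)=\int(2-\Re s-\Re t)\,d\nu=\frac12\int\bigl(|s-1|^{2}+|t-1|^{2}\bigr)\,d\nu.
\]
An array $\{\nu_{nk}\}$ is infinitesimal exactly when $\max_{k}r(\nu_{nk})\to0$.
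All but finitely many of its rows then lie in $\Px$, and we discard the others. We
call an infinitesimal array \emph{centered} if there is a constant $M$ such that,
for all large $n$ and all $k$,
\begin{equation}\label{eq:centered}
\Bigl|\int\Im s\,d\nu_{nk}\Bigr|+\Bigl|\int\Im t\,d\nu_{nk}\Bigr|\le M\,r(\nu_{nk}).
\end{equation}

Fix $\varepsilon\in(0,1]$ and take arguments in $(-\pi,\pi]$. The
\emph{accompanying array} of an infinitesimal array $\{\mu_{nk}\}$ is given by
\begin{equation}\label{eq:accomp}
\nu_{nk}=\delta_{(1/b_{nk}^{(1)},1/b_{nk}^{(2)})}\bb\mu_{nk},\qquad
b_{nk}^{(j)}=\exp\Bigl(i\int_{|\arg x|<\varepsilon}\arg x\,d\mu_{nk}^{(j)}(x)\Bigr).
\end{equation}

\begin{lem}\label{lem:center}
The accompanying array is centered.
\end{lem}

\begin{proof}
The numbers $c=\arg b_{nk}^{(j)}$ tend to $0$ uniformly in $k$. So the new array
is infinitesimal, and we may assume $|c|\le\varepsilon/2$. With $\theta=\arg x$,
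the definition of $c$ gives
\[
\int\Im x\,d\nu_{nk}^{(j)}
=\int\bigl[\sin(\theta-c)-\theta\,1_{\{|\theta|<\varepsilon\}}+c\bigr]\,d\mu_{nk}^{(j)}.
\]
If $|\theta|<\varepsilon$, then $|\theta-c|\le3/2$ and the integrand has modulus
at most $|\theta-c|^{3}/6\le1-\cos(\theta-c)$. Otherwise its modulus is at most
$2$, while $1-\cos(\theta-c)\ge1-\cos(\varepsilon/2)$. Since $1-\cos(\theta-c)$
integrates to $\int(1-\Re x)\,d\nu_{nk}^{(j)}$, we get \eqref{eq:centered} with
$M=2/(1-\cos(\varepsilon/2))$.
\end{proof}

We now linearize the transforms along a centered array. Write $r=r(\nu_{nk})$. A
power series is said to be $O(r^{l})$ if each of its coefficients is bounded by a
constant times $r^{l}$ for large $n$. The constant may depend on the coefficient,
but not on $n$, $k$ or a point $(s,t)\in\T^{2}$. Any one coefficient of a product,
logarithm or exponential involves only finitely many coefficients of the given
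series, so the usual rules for $O$ apply. Multiplication by $z$ or $w$ merely
shifts coefficients. The main terms below are those of \cite[Section 3]{HW}.

\begin{lem}\label{lem:lin}
For the members $\nu=\nu_{nk}$ of a centered array, the principal logarithms
satisfy
\begin{align*}
\log A_{\nu}&=(1-z)\int K_{z}(s)\,d\nu+O(r^{2}),\\
\log B_{\nu}&=(1-w)\int K_{w}(t)\,d\nu+O(r^{2}),\\
\log\Sigma_{\nu}&=(1-zw)\int K_{z}(s)K_{w}(t)\,d\nu+O(r^{2}).
\end{align*}
\end{lem}

\begin{proof}
By Taylor's formula, $|s^{p}t^{q}-1-ip\Im s-iq\Im t|\le M_{p,q}(2-\Re s-\Re t)$ on
$\T^{2}$. Together with \eqref{eq:centered}, this yields
\begin{equation}\label{eq:trig}
\int g\,d\nu=g(1,1)+O(r)
\end{equation}
for every fixed trigonometric polynomial $g$. The coefficients of $A_{\nu}$ are
smooth functions of finitely many moments, and $A_{\delta_{(1,1)}}=1$. Hence
$A_{\nu}=1+O(r)$, and $A_{\nu}^{p}=1+p(A_{\nu}-1)+O(r^{2})$ for each
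$p\in\mathbb{Z}$. Substitution in the series \eqref{eq:kernel} gives
\begin{equation}\label{eq:taylor}
X_{z}(s)=K_{z}(s)+(A_{\nu}-1)\,sK_{z}'(s)+O(r^{2}),
\end{equation}
where the prime is the derivative in $s$. There is a similar formula for $Y_{w}$.

The coefficients of $K_{z}(s)$ and $sK_{z}'(s)$ are fixed trigonometric
polynomials, with $K_{z}(1)=0$ and $K_{z}'(1)=-1/(1-z)$. Integrating
\eqref{eq:taylor} and using \eqref{eq:trig}, we find
\[
0=\int K_{z}(s)\,d\nu-\frac{A_{\nu}-1}{1-z}+O(r^{2}).
\]
This proves the first formula, and the second is symmetric. Next multiply the
expansions of $X_{z}$ and $Y_{w}$ and integrate. The cross term
$(A_{\nu}-1)\int sK_{z}'(s)K_{w}(t)\,d\nu$ is $O(r^{2})$ by \eqref{eq:trig},
because its integrand vanishes at $(1,1)$. The same holds for the other cross
term. Thus
\[
C_{\nu}=\int K_{z}(s)K_{w}(t)\,d\nu+O(r^{2})=O(r),
\]
and \eqref{eq:Sigma} gives $\log\Sigma_{\nu}=(1-zw)C_{\nu}+O(r^{2})$.
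\end{proof}

Let $\{\nu_{nk}\}$ be a centered array, let $\zeta_{n}\in\T^{2}$, and put
$\tau_{n}=\sum_{k}\nu_{nk}$. The \emph{parameters}
$\Theta_{n}=(\rho_{n1},\rho_{n2},a_{n},\gamma_{n1},\gamma_{n2})$ of the $n$-th row
are
\begin{gather*}
d\rho_{n1}=(1-\Re s)\,d\tau_{n},\qquad d\rho_{n2}=(1-\Re t)\,d\tau_{n},\qquad
a_{n}=\int\Im s\,\Im t\,d\tau_{n},\\
\gamma_{nj}=\overline{\pi_{j}(\zeta_{n})}\,
\exp\Bigl(-i\int\Im x\,d\tau_{n}^{(j)}(x)\Bigr),\qquad j=1,2.
\end{gather*}
Convergence of parameters is understood entrywise, and weakly for the measures. As
in \cite{HW}, we set
\begin{align*}
f(z,w)&=\frac{1-zw}{(1-z)(1-w)}=\frac{1}{1-z}+\frac{1}{1-w}-1,\\
F_{\rho_{1},\rho_{2},a}(z,w)&=\int\frac{1+zs}{1-zs}\,\frac{1+wt}{1-wt}\,(1-\Re t)\,d\rho_{1}\\
&\qquad-i\int\frac{1+zs}{1-zs}\,\Im t\,d\rho_{1}
-i\int\frac{1+wt}{1-wt}\,\Im s\,d\rho_{2}-a.
\end{align*}
Both functions are holomorphic in $(\mathbb{C}\setminus\T)^{2}$ and at the
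corners. Each coefficient of $F_{\rho_{1},\rho_{2},a}$ depends continuously on
$(\rho_{1},\rho_{2},a)$. The identity
\begin{equation}\label{eq:split}
(1-z)K_{z}(x)=\frac{1+zx}{1-zx}\,(1-\Re x)-i\Im x,\qquad x\in\T,
\end{equation}
applied in both variables, shows that
\begin{equation}\label{eq:Fn}
F_{\rho_{n1},\rho_{n2},a_{n}}=(1-z)(1-w)\int K_{z}(s)K_{w}(t)\,d\tau_{n}.
\end{equation}

\begin{prop}\label{prop:suff}
Suppose that $\Theta_{n}\to\Theta=(\rho_{1},\rho_{2},a,\gamma_{1},\gamma_{2})$.
Then $\mu_{n}=\delta_{\zeta_{n}}\bb\nu_{n1}\bb\cdots\bb\nu_{nk_{n}}$ converges
weakly to a measure $\nu\in\Px$ with transforms
\begin{equation}\label{eq:limit}
\begin{gathered}
A_{\nu}=\gamma_{1}\exp\Bigl(\int\frac{1+zs}{1-zs}\,d\rho_{1}\Bigr),\qquad
B_{\nu}=\gamma_{2}\exp\Bigl(\int\frac{1+wt}{1-wt}\,d\rho_{2}\Bigr),\\
\Sigma_{\nu}=\exp(fF_{\rho_{1},\rho_{2},a}).
\end{gathered}
\end{equation}
\end{prop}

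\begin{proof}
The sums $\sum_{k}r(\nu_{nk})=\rho_{n1}(\T^{2})+\rho_{n2}(\T^{2})$ are bounded, so
$\sum_{k}r(\nu_{nk})^{2}\to0$. Add the formulas of Lemma \ref{lem:lin} over $k$.
By Proposition \ref{prop:mult}, \eqref{eq:split} and \eqref{eq:Fn}, we have,
coefficientwise,
\[
A_{\mu_{n}}=\gamma_{n1}\exp\Bigl(\int\frac{1+zs}{1-zs}\,d\rho_{n1}+o(1)\Bigr),\qquad
\Sigma_{\mu_{n}}=\exp\bigl(fF_{\rho_{n1},\rho_{n2},a_{n}}+o(1)\bigr),
\]
and similarly for $B_{\mu_{n}}$. So the transforms of $\mu_{n}$ tend
coefficientwise to the right-hand sides of \eqref{eq:limit}. By \eqref{eq:zero},
the moments $m_{1,0}$, $m_{0,1}$ and $m_{1,1}$ of $\mu_{n}$ have nonzero limits.
Hence every weak limit point $\nu$ of $\{\mu_{n}\}$ lies in $\Px$. Proposition
\ref{prop:basic} shows that $\nu$ satisfies \eqref{eq:limit} and is unique. Since
$\T^{2}$ is compact, $\mu_{n}\Rightarrow\nu$.
\end{proof}

For the converse we must recover $\Theta$ from \eqref{eq:limit}. The only obstacle
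is the choice of a logarithm of $\Sigma_{\nu}$. We remove it with Wiener's device
of detecting an atom by averaging Fourier coefficients.

\begin{lem}\label{lem:unique}
If two limit points $\Theta,\Theta'$ of $\{\Theta_{n}\}$ give the same right-hand
sides in \eqref{eq:limit}, then $\Theta=\Theta'$.
\end{lem}

\begin{proof}
Let $A$ be the common first function. Then $\gamma_{1}=A(0)/|A(0)|=\gamma_{1}'$.
The logarithm of $A/\gamma_{1}$ that is real at $0$ equals
$m_{0,0}(\rho_{1})+2\sum_{p\ge1}m_{p,0}(\rho_{1})z^{p}$. Thus the real measure
$\rho=\rho_{1}-\rho_{1}'$ satisfies
\begin{equation}\label{eq:axis}
m_{p,0}(\rho)=0,\qquad p\in\mathbb{Z}.
\end{equation}

Write $F=F_{\rho_{1},\rho_{2},a}$. By \eqref{eq:kernel} and \eqref{eq:Fn}, the
limits
\[
d_{p,q}=\lim\int(1-s)(1-t)s^{p}t^{q}\,d\tau_{n},\qquad p,q\in\mathbb{Z},
\]
exist along a subsequence on which $\Theta_{n}\to\Theta$, and
\[
fF=\pm(1-zw)\sum d_{p,q}z^{p}w^{q}
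\]
near each corner. Here an exponent is nonnegative if its variable is near $0$ and
negative if it is near $\infty$, and the sign is $+$ at $(0,0)$. Define $F'$ and
$d'$ from $\Theta'$ in the same way, and put $D=d-d'$. The identity
$(1-s)(1-\bar s)=2(1-\Re s)$ and complex conjugation give, respectively,
\begin{equation}\label{eq:diff}
D_{p,q}-D_{p-1,q}=2m_{p,q}(\rho)-2m_{p,q+1}(\rho),\qquad
D_{-p-1,-q-1}=\overline{D_{p,q}}.
\end{equation}

Since $\exp(fF)=\exp(fF')$, the function $f(F-F')$ is a constant in
$2\pi i\mathbb{Z}$ near each corner. At $(0,\infty)$ and $(\infty,0)$ this
constant is $0$, because $f$ vanishes there. So $D_{p,q}=0$ when exactly one index
is negative. If the constant at $(0,0)$ is $2\pi iN$, then
$D_{p,q}=2\pi iN\delta_{p,q}$ for $p,q\ge0$. Fix $p\ge1$ and sum the first
identity of \eqref{eq:diff} over $0\le q<p$. In view of \eqref{eq:axis}, the
result is $m_{p,p}(\rho)=\pi iN$. By dominated convergence,
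\[
\pi iN=\lim_{L\to\infty}\int\frac{1}{L}\sum_{p=1}^{L}(st)^{p}\,d\rho
=\rho(\{st=1\}).
\]
The right-hand side is real, so $N=0$.

The second identity of \eqref{eq:diff} now shows that $D=0$ on all of
$\mathbb{Z}^{2}$. By the first, $m_{p,q}(\rho)$ does not depend on $q$, and
\eqref{eq:axis} gives $\rho_{1}=\rho_{1}'$. Exchanging the coordinates, we get
$\gamma_{2}=\gamma_{2}'$ and $\rho_{2}=\rho_{2}'$. Finally,
$a'-a=F(0,0)-F'(0,0)=D_{0,0}=0$.
\end{proof}

We are ready for the main theorem. For $\gamma\in\T$ and a finite positive measure
$\sigma$ on $\T$, the symbol $\nu_{\boxtimes}^{\gamma,\sigma}$ denotes the law on
$\T$ whose inverse $\eta$-transform near $0$ is
$\gamma z\exp\bigl(\int\frac{1+zx}{1-zx}\,d\sigma(x)\bigr)$; see \cite{BV}.

\begin{thm}[{\cite[Theorem 3.4]{HW}}]\label{thm:main}
Consider the measures $\mu_{n}$ of \eqref{eq:row}, where $\lambda_{n}\in\T^{2}$
and $\{\mu_{nk}\}\subset\Px$ is infinitesimal, and define $\nu_{nk}$ and
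$b_{nk}^{(j)}$ by \eqref{eq:accomp}. The sequence $\{\mu_{n}\}$ has a weak limit
in $\Px$ if and only if
\begin{equation}\label{eq:criterion}
\begin{cases}
\sum_{k}(1-\Re s)\,d\nu_{nk}\Rightarrow\rho_{1},\\[2pt]
\sum_{k}(1-\Re t)\,d\nu_{nk}\Rightarrow\rho_{2},\\[2pt]
\sum_{k}\int\Im s\,\Im t\,d\nu_{nk}\to a,\\[2pt]
\overline{\pi_{j}(\lambda_{n})}\exp\Bigl(-i\sum_{k}\Bigl[\int\Im x\,d\nu_{nk}^{(j)}
+\arg b_{nk}^{(j)}\Bigr]\Bigr)\to\gamma_{j},\quad j=1,2,
\end{cases}
\end{equation}
for some finite positive measures $\rho_{1},\rho_{2}$ on $\T^{2}$, some
$a\in\mathbb{R}$ and some $\gamma_{1},\gamma_{2}\in\T$. The limit is then the only
$\nu\in\Px$ with
\[
\nu^{(j)}=\nu_{\boxtimes}^{\gamma_{j},\,\rho_{j}\circ\pi_{j}^{-1}}\quad(j=1,2),
\qquad\Sigma_{\nu}=\exp(fF_{\rho_{1},\rho_{2},a}).
\]
The last formula continues $\Sigma_{\nu}$ analytically to all of
$(\mathbb{C}\setminus\T)^{2}$.
\end{thm}

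\begin{proof}
Define $\zeta_{n}$ by
$\pi_{j}(\zeta_{n})=\pi_{j}(\lambda_{n})\prod_{k}b_{nk}^{(j)}$. By commutativity,
$\mu_{n}=\delta_{\zeta_{n}}\bb\nu_{n1}\bb\cdots\bb\nu_{nk_{n}}$. The array
$\{\nu_{nk}\}$ is centered by Lemma \ref{lem:center}, and \eqref{eq:criterion}
says precisely that its parameters $\Theta_{n}$ converge. So Propositions
\ref{prop:suff} and \ref{prop:basic} give the sufficiency of \eqref{eq:criterion}
and the description of $\nu$. The continuation is immediate, since the four
components of $(\mathbb{C}\setminus\T)^{2}$ correspond to the four corners.

Conversely, let $\mu_{n}\Rightarrow\nu\in\Px$. With $r=r(\nu_{nk})$, condition
\eqref{eq:centered} gives
\[
|m_{1,0}(\nu_{nk})\,m_{0,1}(\nu_{nk})|^{2}=1-2r+O(r^{2})\le e^{-r}
\]
for large $n$ and all $k$. Multiplying over $k$ and using \eqref{eq:means}, we get
\[
\rho_{n1}(\T^{2})+\rho_{n2}(\T^{2})=\sum_{k}r(\nu_{nk})
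\le-2\log|m_{1,0}(\mu_{n})\,m_{0,1}(\mu_{n})|.
\]
The right-hand side is bounded. So is $a_{n}$, because
$|\Im s\,\Im t|\le2-\Re s-\Re t$. Hence $\{\Theta_{n}\}$ stays in a compact
metrizable set. By Proposition \ref{prop:suff}, applied along subsequences, each
of its limit points satisfies \eqref{eq:limit} with the same measure $\nu$. Lemma
\ref{lem:unique} shows that there is only one limit point, and
\eqref{eq:criterion} follows.
\end{proof}

\begin{rem*}
The converse used only $m_{1,0}(\nu)m_{0,1}(\nu)\neq0$. For such a limit the
condition $m_{1,1}(\nu)\neq0$ is therefore automatic, as was found in \cite{HH}.
For measures carried by $\T\times\{1\}$, the theorem reduces to the free limit
theorem \cite[Theorem 4.3]{BW}.
\end{rem*}

\section{infinite divisibility}

A probability measure on $\T^{2}$ is \emph{$\bb$-infinitely divisible} if, for
every $n\ge2$, it is the $n$-th convolution power of a probability measure on
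$\T^{2}$. Proposition \ref{prop:suff} applies to every centered array, and this
lets us construct convolution roots directly.

\begin{thm}[{\cite[Theorem 4.2]{HW}}]\label{thm:id}
A measure $\nu\in\Px$ is $\bb$-infinitely divisible if and only if it is the weak
limit of a sequence \eqref{eq:row} formed from points $\lambda_{n}\in\T^{2}$ and
an infinitesimal array in $\Px$.
\end{thm}

\begin{proof}
Suppose that $\nu$ is infinitely divisible. As in \cite{HW}, we rotate its roots.
By \eqref{eq:means}, an $n$-th root can be written as $\delta_{c_{n}}\bb\kappa_{n}$,
where the marginal means of $\kappa_{n}$ are $|m_{1,0}(\nu)|^{1/n}$ and
$|m_{0,1}(\nu)|^{1/n}$. Then $r(\kappa_{n})\to0$, so the array whose $n$-th row
consists of $n$ copies of $\kappa_{n}$ is infinitesimal. For large $n$ we have
$\kappa_{n}\in\Px$, and with $\lambda_{n}=c_{n}^{n}$ the convolution
\eqref{eq:row} equals $\nu$.

Now suppose that $\mu_{n}\Rightarrow\nu$. By Theorem \ref{thm:main}, the
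accompanying array satisfies \eqref{eq:criterion} and $\nu$ has the transforms
\eqref{eq:limit}. Fix $l\ge2$ and $l$-th roots $\omega_{j}$ of $\gamma_{j}$, and
put
\[
\nu_{nk}'=\Bigl(1-\frac{1}{l}\Bigr)\delta_{(1,1)}+\frac{1}{l}\,\nu_{nk}.
\]
This divides both sides of \eqref{eq:centered} by $l$, so the new array is
centered. Choose $\zeta_{n}'\in\T^{2}$ so that its last two parameters are
$\omega_{1},\omega_{2}$ for every $n$. Its parameters then tend to
$(\rho_{1}/l,\rho_{2}/l,a/l,\omega_{1},\omega_{2})$. Proposition \ref{prop:suff}
provides $\nu'\in\Px$ whose transforms have those of $\nu$ as their $l$-th powers.
By Propositions \ref{prop:mult} and \ref{prop:basic}, the $l$-th convolution power
of $\nu'$ is $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S. T. Belinschi and H. Bercovici, \emph{Hin\v{c}in's theorem for
multiplicative free convolution}, Canad. Math. Bull. \textbf{51} (2008), 26--31.

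\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{L\'evy--Hin\v{c}in type
theorems for multiplicative and additive free convolution}, Pacific J. Math.
\textbf{153} (1992), 217--248.

\bibitem{BW} H. Bercovici and J.-C. Wang, \emph{Limit theorems for free
multiplicative convolutions}, Trans. Amer. Math. Soc. \textbf{360} (2008),
6089--6102; arXiv:math/0612278.

\bibitem{C} G. C\'ebron, \emph{Matricial model for the free multiplicative
convolution}, Ann. Probab. \textbf{44} (2016); arXiv:1402.5286.

\bibitem{H} U. Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free
non-commuting random variables}, Fields Inst. Commun. \textbf{12} (1997),
127--148.

\bibitem{HH} T. Hasebe and H.-W. Huang, \emph{Limit theorems and wrapping
transforms in bi-free probability theory}, Pacific J. Math. \textbf{329} (2024),
63--104; arXiv:2007.02775.

\bibitem{HW} H.-W. Huang and J.-C. Wang, \emph{Harmonic analysis for the bi-free
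partial $S$-transform}, arXiv:1705.06569.

\bibitem{L} F. Lehner, \emph{On the computation of spectra in free probability},
J. Funct. Anal. \textbf{183} (2001); arXiv:math/0008084.

\bibitem{S1} P. Skoufranis, \emph{A combinatorial approach to Voiculescu's bi-free
partial transforms}, Pacific J. Math. \textbf{283} (2016), 419--447.

\bibitem{S2} P. Skoufranis, \emph{A combinatorial approach to the opposite bi-free
partial $S$-transform}, arXiv:1705.02857.

\bibitem{V0} D. Voiculescu, \emph{Multiplication of certain non-commuting random
variables}, J. Operator Theory \textbf{18} (1987), 223--235.

\bibitem{V1} D. Voiculescu, \emph{Free probability for pairs of faces I}, Comm.
Math. Phys. \textbf{332} (2014), 955--980.

\bibitem{V3} D. Voiculescu, \emph{Free probability for pairs of faces III:
2-variables bi-free partial $S$- and $T$-transforms}, J. Funct. Anal. \textbf{270}
(2016); arXiv:1504.03765.

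\end{thebibliography}

\end{document}
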